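\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\tN}{\mathsf N}
\newcommand{\tR}{\mathsf R}
\newcommand{\tS}{\mathsf S}
\newcommand{\tT}{\mathsf T}

\title{Which Switches Build All Others?\\
Undecidability and Exact Criteria for\\ Universal Input/Output Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deterministic input/output gadget is universal if networks of its copies,
traversed by a single agent, can simulate every other such gadget. Ani,
Demaine, Hendrickson, and Lynch proved universality for a family of
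output-disjoint 2-state gadgets and asked how to extend their
characterization toward all input/output gadgets. We prove that no effective
characterization of the universal gadgets exists: universality is
undecidable, even for gadgets with twelve inputs and eight outputs that
contain the toggle switch of ARRIVAL. We then give exact characterizations
for two large classes. For resettable gadgets, with any number of states and
locations, universality in the presence of the toggle switch is equivalent to
four explicit conditions on walks in the state diagram. These can be tested in
polynomial time for any fixed number of locations. For 2-state gadgets we
characterize universality with no further hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a model railway has one train and an unlimited supply of one kind
of switch. A stretch of railway with a few incoming and outgoing tracks is
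itself a kind of switch: where it sends the train depends on where the train
came in and on what earlier visits left behind. Some switches are
\emph{universal}, in the sense that every finite switch can be assembled from
them in this way. Which ones?

Ani, Demaine, Hendrickson, and Lynch \cite{ADHL} modeled switches as
deterministic input/output gadgets, within the motion-planning framework of
\cite{DGLR,DHL}. They classified the gadgets that have two states and are
output-disjoint, and found that all the unbounded ones with more than one
nontrivial input are universal. Universality is also the source of their
hardness results: predicting the train is PSPACE-complete for any universal
gadget. They asked what happens when any of their hypotheses is dropped, and
whether a natural condition forces a gadget to simulate all others. Their
stated goal was a characterization of all input/output gadgets.

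We show that, for universality, this goal cannot be reached by any condition
that an algorithm can test. We also show that it can be reached for all
2-state gadgets and, given the toggle switch, for all gadgets whose state can
be set by an input sequence. Table~\ref{tab:results} summarizes the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Gadgets} & \textbf{Universality} & \textbf{Reference}\\
\hline
2-state, output-disjoint & holds if unbounded and multi-input & \cite{ADHL}\\
2-state & equivalent to two conditions & Theorem~\ref{thm:two}\\
Resettable, with the toggle switch & equivalent to four conditions
  & Theorem~\ref{thm:criterion}\\
Arbitrary, even with the toggle switch & undecidable
  & Theorem~\ref{thm:undecidable}\\
\hline
\end{tabular}
\caption{Universality of deterministic input/output gadgets.}
\label{tab:results}
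\end{table}

The model is older than the gadget framework. Networks of Mealy machines
carrying one signal were studied as normed networks \cite{Ottmann,BPRS} and as
serial speed-independent circuits \cite{Keller}, and small universal sets were
found in both settings. Universality has also been studied for special
families, such as 2-state reversible elements without fan-in \cite{Morita} and
periodic rotors \cite{GLPZ,He}. For one-player gadgets, Chung et al.\
\cite{Gizmos} recently identified many classes closed under simulation; they
leave the deterministic model outside their scope. The other main question of
\cite{ADHL} about deterministic gadgets concerned ARRIVAL \cite{Arrival},
which Fan and Kim \cite{FanKim} have now placed in P.

Our theorems parallel results on synchronous circuits. Post \cite{Post41}
characterized the complete sets of Boolean gates. Kratko \cite{Kratko} proved
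that completeness is undecidable for finite automata under synchronous
composition and feedback, and Babin \cite{Babin} determined which freely
available Boolean gates restore decidability. In those models every wire
carries a symbol at every step and signals can be copied. Here there is one
agent and wires can only merge, so different invariants are needed. To our
knowledge, neither undecidability nor a criterion of comparable generality was
known for single-agent deterministic networks.

\subsection{Input/Output Gadgets and Simulation}

All gadgets in this paper are finite, deterministic, and input/output. Thus a
\emph{gadget} has finite sets of states, inputs, and outputs, and for each
state $q$ and input $a$ it has exactly one \emph{transition} $(q,a)\to(r,b)$,
where $r$ is a state and $b$ is an output. Inputs and outputs together are the
\emph{locations}. A \emph{walk} is a finite sequence of consecutive
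transitions. When the starting state is understood, we identify a walk with
its word of inputs. A \emph{loop} at $q$ is a nonempty walk from $q$ to $q$;
it may repeat states. We write $\inp(u)$ and $\out(u)$ for the multisets of
inputs and outputs of a walk $u$.

A \emph{system} over a finite set $\G$ of gadgets has finitely many copies of
members of $\G$, some \emph{entrances}, and some \emph{exits}. Its
\emph{wiring} is a function that sends each entrance and each output of a copy
to an input of a copy or to an exit. A \emph{configuration} gives the state of
each copy. In a \emph{call}, the agent starts at an entrance and follows the
wiring and the transitions until it reaches an exit.

The system \emph{simulates} a gadget $H$ if its entrances are the inputs of
$H$, its exits include the outputs of $H$, and for each state $h$ of $H$ there
is a configuration from which every sequence of calls yields the outputs that
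$H$ yields from $h$. This is the zero-player simulation of \cite{ADHL}, with
dead-ends treated as unused exits. Simulation is transitive, by substitution.
We call $\G$ \emph{universal} if every gadget is simulated by some system over
$\G$.

Two gadgets with states up and down appear throughout. The \emph{toggle
switch} has one input and alternates between two outputs. The
\emph{switch/toggle line} has an input $s$, which keeps the state and reports
it by the output \textsf{top} or \textsf{bottom}, and an input $t$, which
flips the state and has the output \textsf{done}. A gadget is
\emph{output-disjoint} if no output can be reached from two different inputs.
We use the following result.

\begin{theorem}[\cite{ADHL}]\label{thm:adhl}
Let $G$ be an output-disjoint 2-state gadget whose state can change in both
directions. Suppose that some input has two outputs, and that another input
has two outputs or can change the state. Then $G$ is universal, and
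zero-player motion planning with $G$ is PSPACE-complete.
\end{theorem}

Zero-player motion planning asks whether the agent ever reaches a given
location of a system. By Theorem~\ref{thm:adhl}, a set of gadgets is universal
exactly when it simulates the switch/toggle line, and in that case its
motion-planning problem is PSPACE-complete.

We also need two elementary facts. A \emph{rotor} has one input and a nonempty
finite list of destinations, and it sends successive arrivals to the entries
of the list in cyclic order.

\begin{lemma}[folklore]\label{lem:rotor}
The toggle switch simulates every rotor.
\end{lemma}

\begin{proof}
A complete binary tree of toggle switches visits its leaves in a fixed cyclic
order. Take a tree with enough leaves, wire the first leaves in that order to
the entries of the list, and wire the remaining leaves to the root.
\end{proof}

\begin{lemma}\label{lem:recurrent}
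A system that simulates the switch/toggle line has a \emph{recurrent}
configuration $\kappa$. By this we mean that the system behaves as the
switch/toggle line from $\kappa$, and that every sequence of calls from
$\kappa$ can be extended to one that ends in $\kappa$. Every configuration
reached from $\kappa$ by calls is also recurrent.
\end{lemma}

\begin{proof}
Calls define a finite directed graph on the configurations reachable from a
correct one. Take $\kappa$ in a strongly connected component that no edge
leaves.
\end{proof}

\subsection{Our Results: Undecidability}

\begin{theorem}\label{thm:undecidable}
It is undecidable whether a given gadget is universal. This holds even for
gadgets with twelve inputs and eight outputs, one input of which is an
independent toggle switch.
\end{theorem}

It is easy to design a gadget that becomes useful once it is supplied with a
solution to an undecidable problem. The difficulty is to exclude every other
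use of the gadget, because copies may be wired arbitrarily and started in
arbitrary states. We do this in Section~\ref{sec:arbitrary} with an inequality
that holds for all wirings at once.

\subsection{Our Results: Characterizations}\label{sec:conditions}

A gadget is \emph{resettable} if, for each state $r$, some input word takes
every state to $r$. Equivalently, it is strongly connected and synchronizing.

Our criterion compares the behavior of a gadget with one fixed loop $\iota$ at
a state $q$, which we call the \emph{idle loop}. The locations that $\iota$
uses are \emph{old}, and the others are \emph{new}. Every transition then has
one of four \emph{types}:
\[
\begin{array}{c|cc}
 & \text{old output} & \text{new output}\\
\hline
\text{old input} & \tN & \tR\\
\text{new input} & \tS & \tT
\end{array}
\]
One can think of $\tR$ as releasing the agent onto track that idling never
uses, and of $\tS$ as swallowing it from such track. The type of a walk is the
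word formed by the types of its transitions. Consider these four conditions,
where $\varepsilon$ is the empty word.
\begin{enumerate}
\item[(C1)] Some walk starting at $q$ has its type in $\tN^*\tR$.
\item[(C2)] Some loop has more transitions of type $\tR$ than of type $\tS$.
\item[(C3)] Some walk ending at $q$ has its type in
  $\tR\,\tT^*(\tS\mid\varepsilon)\,\tN^*$.
\item[(C4)] Some walk ending at $q$ has its type in
  $\tR\,(\tN\mid\tT\mid\tR\tT^*\tS)^*$.
\end{enumerate}
Informally, (C1) lets traffic on the new track begin, (C2) lets it sustain
itself, and (C3) and (C4) let it end. A set $\G$ \emph{satisfies} one of these
conditions if the condition holds for some gadget in $\G$ and some idle loop
in that gadget. Different conditions may use different gadgets and loops.

\begin{theorem}\label{thm:criterion}
Let $\G$ be a finite set of resettable gadgets. Then $\G$ together with the
toggle switch is universal if and only if $\G$ satisfies (C1)--(C4). If each
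gadget has at most $\ell$ locations, this can be decided in time $2^\ell$
times a polynomial in the size of $\G$.
\end{theorem}

So for any fixed bound $\ell\ge 20$ on the number of locations, universality
with the toggle switch is in P for resettable gadgets and undecidable for
arbitrary ones. Section~\ref{sec:resettable} proves a more general form of
Theorem~\ref{thm:criterion}. In Section~\ref{sec:two} we use that form to
remove output-disjointness from the 2-state classification.

\begin{theorem}\label{thm:two}
A 2-state gadget is universal if and only if
\begin{enumerate}
\item[(i)] some loop uses more distinct outputs than distinct inputs, and
\item[(ii)] some loop visits both states and misses an output that one of its
  inputs can produce.
\end{enumerate}
\end{theorem}

In the universal cases of both theorems, zero-player motion planning is
PSPACE-complete. We make no claim about its complexity in the other cases.

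\section{Arbitrary Gadgets}\label{sec:arbitrary}

In this section, we prove Theorem~\ref{thm:undecidable}.
Section~\ref{sec:amplify} finds a pair of walks that every universal set must
contain. Section~\ref{sec:pcp} builds a gadget in which such a pair can only
come from a solution of the Post correspondence problem.

\subsection{Amplifying Pairs}\label{sec:amplify}

For multisets $U$ and $V$, write
$|V\setminus U|=\sum_x\max(0,V(x)-U(x))$. This quantity is nondecreasing in
$V$ and nonincreasing in $U$. Adding one element to either multiset changes it
by at most $1$. For any function $\varphi$, applied elementwise,
\begin{equation}\label{eq:merge}
|\varphi V\setminus\varphi U|\le|V\setminus U|.
\end{equation}
For two walks $u,v$ from the same state of a gadget, define their
\emph{expansion} by
\[
\Delta(u,v)=|\out(v)\setminus\out(u)|-|\inp(v)\setminus\inp(u)|.
\]
Since $|V\setminus U|-|U\setminus V|=|V|-|U|$, we have
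$\Delta(u,v)=\Delta(v,u)$. Deleting a common prefix does not change the
expansion. If one walk is a prefix of the other, the expansion is $0$.

Toggle switches and merges never increase the $\ell_1$ distance between
traffic counts. This fact underlies recent algorithms for ARRIVAL
\cite{Haslebacher,FanKim}. A universal set must increase that distance
somewhere. The point of the next lemma is that it must also be able to do so
without first losing much of it.

\begin{definition}
A pair of walks $u,v$ from the same state is \emph{amplifying} if
$\Delta(u,v)>0$ and $\Delta(u',v')\ge-2$ for every prefix $u'$ of $u$ and
every prefix $v'$ of $v$.
\end{definition}

\begin{lemma}\label{lem:amplify}
If $\G$ is universal, then some gadget in $\G$ has an amplifying pair of
walks, each of which extends to a loop.
\end{lemma}

\begin{proof}
Take a system that simulates the switch/toggle line, with wiring $\varphi$ and
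recurrent configuration $\kappa$. We compare two runs from $\kappa$. The first
makes the calls $sss$, and the second makes the calls $tsss$.

A \emph{moment} of a run is a time at which the agent has just left an
entrance or an output and is about to reach an input or an exit. Fix moment
$i$ of the first run and moment $j$ of the second. Let $u_x$ and $v_x$ be the
walks made by copy $x$ up to these moments. Let $E$ and $F$ be the multisets
of entrances used and exits reached so far in the first run, and define $E'$
and $F'$ likewise for the second.

The wiring maps $E+\sum_x\out(u_x)$ to $F+\sum_x\inp(u_x)$ plus one more
element, the place that the agent is about to reach. The same holds for the
second run. Different copies have disjoint locations, so \eqref{eq:merge}
gives
\[
|F'\setminus F|+\sum_x|\inp(v_x)\setminus\inp(u_x)|
\le |E'\setminus E|+\sum_x|\out(v_x)\setminus\out(u_x)|+1 .
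\]
Equivalently,
\begin{equation}\label{eq:budget}
\sum_x\Delta(u_x,v_x)\ \ge\ |F'\setminus F|-|E'\setminus E|-1 .
\end{equation}

Let $\psi$ map \textsf{top} and \textsf{bottom} to $s$ and map \textsf{done}
to $t$. Then $E$ is $\psi F$ plus the entrance of the current call, and
similarly for $E'$. Hence $|E'\setminus E|\le|F'\setminus F|+1$. The sum in
\eqref{eq:budget} is therefore at least $-2$ for every pair of moments.

At the last moments of the two runs, $|F'\setminus F|=3$ and
$|E'\setminus E|=1$, so the sum is positive. Choose $(i,j)$ with $i+j$
smallest such that some copy $x$ has $\Delta(u_x,v_x)>0$. At any other pair
$(i',j')$ with $i'\le i$ and $j'\le j$, all the expansions are at most $0$ and
their sum is at least $-2$. So each of them is at least $-2$. Every pair of
prefixes of $u_x$ and $v_x$ occurs at some such $(i',j')$ or at $(i,j)$
itself. Thus $u_x,v_x$ is amplifying. Both walks extend to loops because
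$\kappa$ is recurrent.
\end{proof}

\subsection{Reduction from the Post Correspondence Problem}\label{sec:pcp}

An instance $P$ of the Post correspondence problem is a list of pairs
$(g_1,h_1),\dots,(g_k,h_k)$ of words over $\{0,1\}$. A solution is a sequence
$i_1,\dots,i_n$ with $n\ge1$ and $g_{i_1}\cdots g_{i_n}=h_{i_1}\cdots
h_{i_n}$. The existence of a solution is undecidable \cite{Post46}, even for
$k=5$ \cite{Neary}.

We define a gadget $G_P$. It is a switch/toggle line that conducts a dialogue
before each operation. Its inputs are $s$, $t$, and the letters of two
\emph{streams}:
\[
\text{stream 1: } x_1,\dots,x_k,\#
\qquad\qquad
\text{stream 2: } 0,1,\$ .
\]
We call $\#$ and $\$$ the \emph{end markers}. The outputs are \textsf{top},
\textsf{bottom}, \textsf{done}, \textsf{error}, and two \emph{requests}
$\rho_1$ and $\rho_2$.

For a word $w$, let $[w]$ be the word obtained by replacing each letter with a
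\emph{quartet} of four copies of that letter. A \emph{round} is an input word
of one of the forms
\[
s\,[\,x_{i_1}g_{i_1}\cdots x_{i_n}g_{i_n}\,\#\,\$\,]
\qquad\text{or}\qquad
t\,[\,x_{i_1}h_{i_1}\cdots x_{i_n}h_{i_n}\,\#\,\$\,],
\qquad n\ge1 .
\]
The gadget stores a bit and checks, with finitely many states, that its inputs
form a sequence of rounds. It behaves as follows.
\begin{itemize}
\item After any letter of a round but the last, the stream $j$ of the next
  letter is determined, and the gadget outputs $\rho_j$.
\item At the last letter of an $s$-round, it outputs \textsf{top} or
  \textsf{bottom} according to the bit.
\item At the last letter of a $t$-round, it flips the bit and outputs
  \textsf{done}.
\item On any input that does not fit this pattern, it outputs \textsf{error}
  and enters a \emph{dead} state. It never leaves that state, and all later
  outputs are \textsf{error}.
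\end{itemize}

\begin{lemma}\label{lem:yes}
If $P$ has a solution, then $G_P$ together with the toggle switch is
universal.
\end{lemma}

\begin{proof}
Let $i_1,\dots,i_n$ be a solution, with common word $w$. Wire $\rho_1$ to a
rotor with list $[x_{i_1}\cdots x_{i_n}\#]$, and wire $\rho_2$ to a rotor with
list $[w\$]$. A call at $s$ or at $t$ then carries out one complete round and
turns each rotor exactly once. So the system simulates the switch/toggle line.
\end{proof}

\begin{lemma}\label{lem:no}
If $G_P$ together with the toggle switch is universal, then $P$ has a
solution.
\end{lemma}

\begin{proof}
Let $u,v$ be the pair from Lemma~\ref{lem:amplify}. It is not in the toggle
switch, where one of any two walks from a state is a prefix of the other. It
does not start in the dead state of $G_P$, where all expansions are at most
$0$ by \eqref{eq:merge}. Since both walks extend to loops, they avoid the dead
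state altogether.

Delete the longest common prefix. The pair is still amplifying, so both walks
are nonempty and their first inputs differ. The gadget allows a choice of
input only at the start of a quartet of stream 1 and at the start of a round.

Suppose that the walks begin with different letters of stream 1. The first
three outputs of each walk, as far as they exist, are $\rho_1$. If both walks
have length at least four, then their prefixes of length four have expansion
at most $1-4=-3$, which is not allowed. So the shorter walk, say $v$, has
length at most three. Then $\out(v)\subseteq\out(u)$ and $\Delta(u,v)\le0$, a
contradiction.

So one walk begins with $s$ and the other with $t$. Let $u'$ and $v'$ be
nonempty prefixes that lie within the first rounds of $u$ and $v$. Write
$\inp_j$ for the multiset of inputs from stream $j$, and $n_j$ for its size.
Every output of $u'$ but the last is a request that the next input answers. So
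$\out(u')$ consists of $n_1(u')$ copies of $\rho_1$, $n_2(u')$ copies of
$\rho_2$, and one more output. The same holds for $v'$. Hence
\begin{align*}
|\out(v')\setminus\out(u')|
  &\le 1+\sum_{j=1,2}\max\bigl(0,\,n_j(v')-n_j(u')\bigr),\\
|\inp(v')\setminus\inp(u')|
  &= 1+\sum_{j=1,2}|\inp_j(v')\setminus\inp_j(u')|,
\end{align*}
where the $1$ in the second line counts the first input of $v'$. Therefore
\begin{equation}\label{eq:loss}
\Delta(u',v')\le-D_1-D_2,
\quad\text{where}\quad
D_j=|\inp_j(v')\setminus\inp_j(u')|-\max\bigl(0,\,n_j(v')-n_j(u')\bigr)\ge0 .
\end{equation}

This implies the following agreement property.
\begin{quote}
$(*)$ If $u$ and $v$ both complete an $m$th quartet of stream $j$ within their
first rounds, then these two quartets are equal.
\end{quote}
Indeed, take the least $m$ for which $(*)$ fails on stream $j$, and end $u'$
and $v'$ at those quartets. Then $D_j=4$, so $\Delta(u',v')\le-4$, which is
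not allowed.

By \eqref{eq:loss} and $\Delta(u,v)>0$, one of the walks continues past its
first round. By symmetry, let it be $u$. We claim that $v$ completes its first
round too. If not, all outputs of $v$ are requests. Say that the first round
of $u$ has $m$ quartets of stream $j$, so that it issues $\rho_j$ exactly $4m$
times. The last of these quartets is the end marker. To issue $\rho_j$ more
than $4m$ times, $v$ would first have to read $m$ quartets of stream $j$. By
$(*)$ the last of them would be the end marker, after which the round never
issues $\rho_j$ again. So $\out(v)\subseteq\out(u)$, and again
$\Delta(u,v)\le0$. This proves the claim.

We now have a complete $s$-round and a complete $t$-round. In each, both
streams stop at their first end-marker quartet, so by $(*)$ the two rounds
have identical streams. Stream 1 shows that they use the same indices
$i_1,\dots,i_n$. Stream 2 shows that $g_{i_1}\cdots g_{i_n}=h_{i_1}\cdots
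h_{i_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Place $G_P$ and a toggle switch side by side, and regard them as one gadget. A
copy of this gadget is a copy of each part, so by Lemmas~\ref{lem:yes}
and~\ref{lem:no} it is universal exactly when $P$ has a solution. For $k=5$ it
has twelve inputs and eight outputs.
\end{proof}

Whether a given system simulates the switch/toggle line can be checked by
examining its finitely many configurations. A computable bound on the size of
such a system would therefore make universality decidable.

\begin{corollary}
No computable function of the size of a universal gadget bounds the number of
its copies needed to simulate the switch/toggle line.
\end{corollary}

\section{Resettable Gadgets}\label{sec:resettable}

In this section, we prove Theorem~\ref{thm:criterion}. The proof uses only two
consequences of being resettable. A gadget is \emph{reusable} if every state
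can be reached from every other. It is \emph{forgetful} if it has two walks
with the same input word and the same final state but different output words.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item[(a)] Every universal set of gadgets satisfies (C1)--(C4).
\item[(b)] Let $\G$ be a finite set of reusable gadgets that satisfies
  (C1)--(C4) and contains a forgetful gadget. Then $\G$ together with the
  toggle switch is universal.
\end{enumerate}
\end{theorem}

We prove (a) in Section~\ref{sec:necessity}. For (b),
Section~\ref{sec:loops} constructs the walks that we need,
Section~\ref{sec:branch} turns them into a conditional instruction, and
Section~\ref{sec:program} uses that instruction to simulate an arbitrary
gadget.

Both directions involve words of types that are concatenations of
\emph{blocks}. A block is the letter $\tN$, a word in $\tR\tT^*\tS$ (a
\emph{closed} block), or a word in $\tR\tT^*$ (an \emph{open} block). The
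transitions that begin blocks are exactly those with old inputs.

\subsection{Necessity of the Four Conditions}\label{sec:necessity}

Counting passages between two parts of a network is also used in the
nonuniversality proof for a reversible element in \cite{Morita}. Here the two
parts are the track that is used while the system idles and the track that is
not.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Take a system that simulates the switch/toggle line and a recurrent
configuration in which the simulated state is down. Repeat the calls $tts$
until a configuration recurs. This gives a recurrent configuration $\kappa$
and an \emph{idle run} from $\kappa$ to $\kappa$ that uses both entrances and
never reaches \textsf{top}. Each copy visited by the idle run makes a loop,
which we take as its idle loop. In every other copy, declare all locations
new. The entrances and the old outputs are all used in the idle run, so none
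of them is wired to a new input or to \textsf{top}.

Now make the calls $ts$ from $\kappa$, which reaches \textsf{top}, and
continue with calls that return to $\kappa$. List all the transitions of this
run in order. A new input can be reached only from a new output, so every
$\tS$ and $\tT$ directly follows an $\tR$ or a $\tT$. Hence the list is a
concatenation of blocks. The transition that leads to \textsf{top} has a new
output, and the next transition, if there is one, has an old input. So some
block is open.

Any copy that makes an $\tR$ has an old input, and so it has an idle loop. Its
walk in this run starts and ends at the base state of that loop. We find each
condition in such a copy.
\begin{itemize}
\item Only $\tN$'s precede the first $\tR$. The copy that makes this $\tR$
  satisfies (C1).
\item Since some block is open, there are more $\tR$'s than $\tS$'s in total.
  Some copy therefore satisfies (C2).
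\item From the last $\tR$ onward, the list has its type in
  $\tR\tT^*(\tS\mid\varepsilon)\tN^*$. This remains true when we keep only the
  transitions of the copy that makes that $\tR$, which gives (C3).
\item Consider the last $\tR$ whose block is not closed by an $\tS$ of the
  same copy. There is one, since some block is open. Let $x$ be its copy.
  Within that block, the transitions of $x$ have type in $\tR\tT^*$. Every
  later block is either an $\tN$ or a closed block whose $\tR$ and $\tS$
  belong to one copy. So it contributes to the walk of $x$ a word in
  $\tN\mid\tT^*\mid\tR\tT^*\tS$. This gives (C4).\qedhere
\end{itemize}
\end{proof}

\subsection{Balanced Loops}\label{sec:loops}

From now until the end of Section~\ref{sec:program}, let $\G$ be as in
Theorem~\ref{thm:general}(b). We begin with a standard fact about finite
automata.

\begin{lemma}\label{lem:close}
For every state $q$ of a reusable gadget, there are an input word $e$ and an
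integer $M\ge1$ such that $e$ takes $q$ to $q$, and $(we)^M$ takes $q$ to $q$
for every input word $w$.
\end{lemma}

\begin{proof}
Words act on the set $Q$ of states. Choose a word $e_0$ whose image $K$ is as
small as possible. By appending letters to $e_0$, we may assume that $q\in K$.
For any $w$, the word $we_0$ maps $K$ into $K$. It maps $K$ onto $K$, because
the image of $e_0we_0$ is no smaller than $K$. Take $M=|Q|!$ and $e=e_0^M$.
Then $e$ fixes $K$ pointwise, and every $we$ permutes $K$.
\end{proof}

Fix an idle loop $\iota$ at $q$, and take $e$ and $M$ from
Lemma~\ref{lem:close}. A word is \emph{balanced} if its old inputs form the
multiset $m\cdot\inp(\iota)$ for some integer $m\ge0$. Since $\iota$ uses
every old input, every word $w$ has a \emph{filler}: a word $f$ of old inputs
such that $wf$ is balanced.

\begin{lemma}\label{lem:pad}
Every walk starting at $q$ is a prefix of a balanced loop at $q$. Every walk
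ending at $q$ is a suffix of a balanced loop at $q$.
\end{lemma}

\begin{proof}
Extend the walk, forward or backward, to a loop $c$ at $q$. Let $f$ be a
filler for $ce$, and use $c^M(fe)^M$ or $(fe)^Mc^M$.
\end{proof}

Now take a gadget and an idle loop that satisfy (C2), and let $\gamma$ be a
loop with more $\tR$'s than $\tS$'s. Let $g$ be a walk from $q$ to the start
of $\gamma$, and let $h$ be a walk back. For $n\ge1$, let $f_n$ be a filler
for $g\gamma^nhe$, and put
\begin{equation}\label{eq:pump}
W_n=g\,\gamma^{Mn}\,h\,(gh)^{M-1}(f_ne)^M .
\end{equation}
This is a loop at $q$. Its inputs are $M$ times those of $g\gamma^nhef_n$, so
it is balanced. The number of new inputs outside the factor $\gamma^{Mn}$ does
not depend on $n$.

Our first use of $W_n$ shows that the order of the inputs affects how often
the outputs are used.

\begin{lemma}\label{lem:order}
This gadget has input words $p$ and $w$, inputs $a$ and $b$, and an output $X$
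such that $(p\,ab\,w)^M$ and $(p\,ba\,w)^M$ are loops at $q$ that use $X$
different numbers of times.
\end{lemma}

\begin{proof}
Call the number of $\tR$'s minus the number of $\tS$'s in a walk its
\emph{gain}. The gain equals the number of new outputs minus the number of new
inputs, counted with multiplicity. The gain of $W_n$ is at least $Mn-O(1)$.

Let $z_n$ be the subsequence of new inputs of $g\gamma^nh$, and let $f$ be a
filler for $e$. The word $(z_nfe)^M$ is balanced and has the same new inputs
as $W_n$. Its number of old inputs does not depend on $n$, while that of $W_n$
tends to infinity. So for large $n$ there is an $m\ge0$ such that the loop
$W'_n=\iota^m(z_nfe)^M$ has the same multiset of inputs as $W_n$. The gain of
$W'_n$ is at most $M|fe|$, because $\iota^m$ contains no $\tR$. Fix $n$ so
large that the two gains differ. Then $W_n$ and $W'_n$ use some output $X$
different numbers of times.

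For a word $y$, let $\Phi(y)$ be the number of uses of $X$ in the walk
$(ye)^M$ from $q$. Since $W_n$, $W'_n$, and $e$ all take $q$ to $q$, we have
$\Phi(W_n)\ne\Phi(W'_n)$. We can transform $W_n$ into $W'_n$ by exchanging
adjacent letters, so some exchange changes $\Phi$. Write it as
$p\,ab\,w'\mapsto p\,ba\,w'$, and take $w=w'e$.
\end{proof}

Our second use of $W_n$ is a converse to the argument of
Section~\ref{sec:necessity}.

\begin{lemma}\label{lem:excursion}
There is a finite family of copies of gadgets in $\G$, each with an idle loop
and a balanced loop at the same state, with the following property. The
balanced loops can be interleaved into one sequence that is a concatenation of
blocks, at least one of them open.
\end{lemma}

\begin{proof}
Let $L$ be the length of $\gamma$. We use four kinds of copies. Each kind has
the idle loop of the relevant condition, and all the loops below are balanced,
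by \eqref{eq:pump} or Lemma~\ref{lem:pad}.
\begin{itemize}
\item A \emph{starter} follows a loop $\sigma'\sigma''$, where $\sigma'$ is a
  walk as in (C1).
\item A \emph{pump} follows $W_n$, for an $n$ chosen below.
\item A \emph{carrier} follows a loop $\chi'\chi''$, where $\chi''$ is a walk
  as in (C3).
\item A \emph{stopper} follows a loop $\tau'\tau''$, where $\tau''$ is a walk
  as in (C4). After its first transition, $\tau''$ splits into factors of
  types $\tN$, $\tT$, and $\tR\tT^*\tS$. Call the factors of type $\tT$
  \emph{loose}.
\end{itemize}
Call a transition \emph{costly} if its input is new. A transition that is not
costly can be scheduled as a block by itself. A costly transition can be
appended to an open block that has just been scheduled, and we then say that
this block \emph{pays} for it.

There are $L$ pumps, numbered $0,\dots,L-1$. Let $\gamma_j$ be the prefix of
$\gamma$ of length $j$. Divide the loop of pump $j$ into its \emph{head}
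$g\gamma_j$, its next $L(Mn-1)$ transitions, and the remaining \emph{tail}.
The numbers of costly transitions in the heads and in the tails do not depend
on $n$. Use one starter for each costly transition of a head, one stopper for
each costly transition of a tail, and one carrier for each loose factor of a
stopper. The interleaving has four stages.

\begin{enumerate}
\item Schedule the heads. Just before each costly transition, schedule
  $\sigma'$ on an unused starter. Its final $\tR$ pays for that transition.

\item Perform $L(Mn-1)$ \emph{steps}, in each of which every pump makes one
  transition. The pumps are staggered, so a step contains each position of
  $\gamma$ exactly once, and its transitions may be scheduled in any order.
  Pair each $\tS$ with an $\tR$ to form a closed block. At least one $\tR$ is
  left. End the step with an open block consisting of that $\tR$ and all the
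  $\tT$'s of the step. Any other transitions of the step form blocks by
  themselves.

  Each step can thus pay for one costly transition of another copy. Between
  the steps, schedule all the walks $\sigma''$, $\chi'$, and $\tau'$, paying
  in this way. Their total length does not depend on $n$. Choose $n$ so large
  that they are finished with a step to spare. The last block of that step
  stays open.

\item Schedule the tails. Pay for each costly transition with the first
  transition of $\tau''$ in a stopper that has not yet paid.

\item Finish the stoppers. Their factors of types $\tN$ and $\tR\tT^*\tS$ are
  blocks. For each loose factor, schedule $\chi''$ on an unfinished carrier,
  inserting the loose transition directly after the initial $\tR$ of $\chi''$.
\end{enumerate}
Every copy has now completed its loop.
\end{proof}

\subsection{Conditional Commands}\label{sec:branch}

The system that we build has one distinguished rotor, the \emph{hub}. A
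\emph{command} is a destination from which the agent comes back to the hub.
The list of the hub is then a \emph{program}, which is executed over and over.
A \emph{fragment} is a consecutive part of the program. The program is fixed,
so the data cannot influence what the hub does next.

Data are stored in \emph{counters}. A counter $Z$ is a rotor that returns the
agent to the hub, except on certain \emph{active} arrivals. We write $Z$ also
for the command that visits it. At each point of the execution, we write the
number of arrivals at $Z$ so far as $n+v$. Here the \emph{baseline} $n$ is
independent of the data and never decreases, and $v\ge0$ may depend on the
data. We say that $Z$ \emph{holds} $v$. If $v$ is independent of the data, we
may add it to the baseline, after which $Z$ holds $0$.

\begin{lemma}\label{lem:early}
Suppose that $Z$ holds $d\beta$, where $d\ge1$ is fixed and
$\beta\in\{0,1\}$. Let $J$ be a command and $\Pi$ a fragment, neither of which
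visits $Z$. Then one arrival at $Z$ can be made active so that the fragment
$Z;\Pi;Z^d$ performs $J;\Pi$ if $\beta=1$ and performs $\Pi;J$ if $\beta=0$.
Afterward $Z$ still holds $d\beta$.
\end{lemma}

\begin{proof}
Let $n$ be the baseline, and send arrival number $n+d+1$ to $J$. This is the
first arrival of the fragment if $\beta=1$, and the last if $\beta=0$. The new
baseline is $n+d+1$.
\end{proof}

All active arrivals will be created in this way. The number $n+d+1$ exceeds
every count that is possible before the fragment, and it is at most every
count that is possible after it. So the active arrival always occurs inside
its own fragment, and a visit to a counter at any other time leads straight to
the hub. Each pass through the program raises the baseline of a counter by the
same amount, and shifts the active arrivals by that amount. Hence the
destinations of a counter are periodic, and Lemma~\ref{lem:rotor} applies.

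The fragments below use fresh copies of gadgets, rotors, and counters, shared
with no other fragment. Each fragment returns its fresh copies and rotors to
their initial states and leaves its fresh counters holding $0$. It therefore
works on every pass. Computing an auxiliary value and later cancelling it is a
standard device of reversible computing \cite{Bennett}.

\begin{lemma}\label{lem:reorder}
Suppose that $Z$ holds a bit $\beta$. Let $\pi_0$ and $\pi_1$ be sequences of
commands that do not visit $Z$ and are rearrangements of each other. Then some
fragment performs $\pi_\beta$ and leaves $Z$ holding $\beta$.
\end{lemma}

\begin{proof}
We first copy $\beta$, up to a factor, into a fresh counter $Z'$. Take two
fresh copies of the gadget of Lemma~\ref{lem:order}, both in state $q$. In the
first, wire $X$ to $Z'$ and all other outputs to the hub. In the second, wire
$X$ to the hub and all other outputs to $Z'$. Every input of either copy is
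now a command.

By $M$ applications of Lemma~\ref{lem:early} to $Z$, with $J=a$ and $\Pi=b$,
we can feed either copy the word $(p\,ab\,w)^M$ if $\beta=1$ and the word
$(p\,ba\,w)^M$ if $\beta=0$. The copy ends in state $q$. Let $k$ be the length
of these words. Feeding the first copy produces $k_\beta$ arrivals at $Z'$,
where $k_0\ne k_1$. Feeding the second produces $k-k_\beta$ arrivals. Put
$d=|k_1-k_0|$. Feeding the copy that produces more arrivals when $\beta=1$
\emph{loads} $Z'$: it makes $Z'$ hold $d\beta$. Feeding the other copy later
\emph{unloads} $Z'$: it makes the count independent of $\beta$ again.

Write $\pi_1=J_1;\dots;J_m$. Load $m$ fresh counters $Z_1,\dots,Z_m$, each
with its own two copies. Give $Z_i$ an active arrival leading to $J_i$, as in
Lemma~\ref{lem:early}. Issue $Z_1;\dots;Z_m$, and then issue the fragments
$Z_i^d$ in the order in which the $J_i$ occur in $\pi_0$. If $\beta=1$, the
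first part performs $\pi_1$ and the second part only advances counters. If
$\beta=0$, the first part only advances counters and the second part performs
$\pi_0$. Finally, unload all the $Z_i$.
\end{proof}

So far the data control only the order of a fixed collection of commands.
Lemma~\ref{lem:excursion} lets the order decide whether a command happens at
all.

\begin{lemma}\label{lem:if}
Suppose that $Z$ holds a bit $\beta$, and let $J$ be a command that does not
visit $Z$. There is a fragment ``if $Z$ then $J$'' that performs $J$ once if
$\beta=1$, does not perform it if $\beta=0$, and has no other effect. There is
likewise a fragment ``unless $Z$ then $J$''.
\end{lemma}

\begin{proof}
Take fresh copies and an interleaving as in Lemma~\ref{lem:excursion}, with
each copy at the base state of its loops. Wire all old outputs to the hub and
all new outputs to a fresh rotor $E$. The list of $E$ has one entry for each
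$\tR$ or $\tT$ in the interleaving, in order. If that transition is not the
last of its block, the entry is the input of the next transition. If it ends
an open block, the entry is the hub, except that for one chosen open block it
is $J$.

Let $\pi_1$ list the inputs of the first transitions of the blocks. Each of
these commands, in turn, takes the agent through its whole block and back to
the hub. So $\pi_1$ carries out the interleaving, turns $E$ exactly once, and
performs $J$ once.

The balanced loop of a copy $x$ has old inputs $m_x\cdot\inp(\iota_x)$, where
$\iota_x$ is its idle loop. Let $\pi_0$ list the inputs of $\iota_x^{m_x}$,
for each copy $x$ in turn. These commands produce only old outputs, so they
never visit $E$ or $J$.

Both sequences restore all the copies and $E$, and they are rearrangements of
each other. Apply Lemma~\ref{lem:reorder}. For ``unless'', exchange $\pi_0$
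and $\pi_1$.
\end{proof}

\subsection{Universality}\label{sec:program}

With $J=Z'$, Lemma~\ref{lem:if} adds a stored bit or its negation to another
counter $Z'$. We need two more operations.

\begin{lemma}\label{lem:and}
Suppose that distinct counters $Z_1$ and $Z_2$ hold bits, and let $J$ be a
command that visits neither. Then there is a fragment ``if $Z_1$ and $Z_2$
then $J$''.
\end{lemma}

\begin{proof}
Take a fresh counter $Z'$ and a fresh rotor $D$ with list $(\text{hub},Z')$.
After ``if $Z_1$ then $D$; if $Z_2$ then $D$'', the counter $Z'$ holds the
conjunction of the two bits. Perform ``if $Z'$ then $J$''. Then perform
``unless $Z_1$ then $D$; unless $Z_2$ then $D$''. In every case $D$ has had
two arrivals and has sent one of them to $Z'$, so both are restored.
\end{proof}

\begin{lemma}\label{lem:erase}
If $Z$ holds a bit $\beta$, then some fragment \emph{erases} $Z$: it makes $Z$
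hold $0$ and has no other effect.
\end{lemma}

\begin{proof}
Take a forgetful gadget in $\G$ and two walks that witness this. Delete
everything before the last position at which their outputs differ. We obtain
states $r_0,r_1,r$ and a word $y$ that takes both $r_0$ and $r_1$ to $r$, with
outputs that differ in the first position only. Let $X$ be the first output
from $r_0$. Take a fresh copy in state $r$. Wire $X$ to a fresh counter $Z'$,
and wire the other outputs to the hub.

For $i=0,1$, choose a walk $y_i$ from $r$ to $r_i$, and let $k_i$ be the
number of times it uses $X$. Using Lemma~\ref{lem:if} for each letter, feed
$y_\beta$ to the copy. Using it again, visit $Z'$ a further $k_0+1$ times if
$\beta=1$, and a further $k_1$ times if $\beta=0$. There have now been
$k_0+k_1+\beta$ arrivals at $Z'$, so it holds $\beta$.

Perform ``unless $Z'$ then $Z$''. Now $Z$ holds $1$ in both cases, and we move
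this into its baseline. Finally, feed $y$ to the copy unconditionally. The
copy returns to $r$, and the number of arrivals that it sends to $Z'$ is a
constant plus $1-\beta$. So the count at $Z'$ is independent of $\beta$ as
well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Let $H$ be any gadget. Take a counter $A_a$ for each input $a$ of $H$, a
counter $B_b$ for each output $b$, and counters $C_h$ and $C'_h$ for each
state $h$. Wire entrance $a$ to $A_a$. At the start of each pass, the counter
$A_a$ of the current call and the counter $C_h$ of the current state will hold
$1$, and all other counters will hold $0$. The program is as follows.
\begin{enumerate}
\item For each transition $(h,a)\to(h',b)$ of $H$, perform ``if $C_h$ and
  $A_a$ then $C'_{h'}$'' and ``if $C_h$ and $A_a$ then $B_b$''.
\item Erase every $A_a$ and every $C_h$. Then, for each $h$, perform ``if
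  $C'_h$ then $C_h$'' and erase $C'_h$.
\item For each output $b$, perform ``if $B_b$ then exit $b$''.
\item Erase every $B_b$.
\end{enumerate}
After step 2, the only counters holding $1$ are those of the new state and the
correct output. In step 3 the agent therefore leaves exactly once, by the
correct exit. We may treat an exit as a command: the next call, at some
entrance $a$, adds $1$ to $A_a$ and then brings the agent to the hub. Step 3
then runs to its end, and step 4 restores the invariant for the new call.

To start the system in state $h$, set it at the beginning of step 3, with
$C_h$ and an arbitrary $B_b$ holding $1$ and all other counters holding $0$.
Run it until the agent leaves. From the resulting configuration, the system
behaves as $H$ does from $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Every loop of the toggle switch uses both outputs, so it has no transition of
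type $\tR$ and satisfies none of the conditions. Necessity thus follows from
Theorem~\ref{thm:general}(a).

Conversely, resettable gadgets are reusable. In a gadget that satisfies (C1),
some old input has an old output in one state and a new output in another.
Following that input by a reset word shows that the gadget is forgetful. So
Theorem~\ref{thm:general}(b) applies.

The conditions depend on the idle loop only through its base state $q$ and its
sets $A$ of inputs and $B$ of outputs. Enumerate all such triples with $A$
nonempty. To test whether a triple comes from a loop, keep only the
transitions from $A$ to $B$, and check that the transitions within the
strongly connected component of $q$ use all of $A$ and $B$. For each triple
that passes, (C2) asks for a cycle of positive weight. The other three
conditions are reachability questions in the product of the gadget with a
fixed finite automaton. All of these tests take polynomial time.
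\end{proof}

\subsection{Special Cases}

The criterion is often easy to apply by hand.

\begin{corollary}
Let $G$ be a resettable gadget with a loop that uses every input but misses
the output of some transition. Then $G$ together with the toggle switch is
universal.
\end{corollary}

\begin{proof}
With this idle loop, every transition has type $\tN$ or $\tR$, and some loop
at its base state contains an $\tR$. That loop gives (C2). Its prefix through
the first $\tR$ gives (C1), and its suffix from the last $\tR$ gives (C3) and
(C4).
\end{proof}

In an output-disjoint gadget there are no transitions of type $\tS$. If the
gadget is also reusable, closing the walk of (C1) into a loop gives (C2) and
(C4), so only (C1) and (C3) remain. The second of these is needed, as the
following gadget shows. Its input $a$ has outputs $X$ and $Y$. Its inputs $b$
and $c$ each have a single output of their own, so for them we list only the
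next state.
\[
\begin{array}{c|ccccc}
\text{state} & 0 & 1 & 2 & 3 & 4\\
\hline
a & 1,X & 3,Y & 3,Y & 4,X & 3,Y\\
b & 2 & 0 & 2 & 3 & 2\\
c & 2 & 2 & 2 & 3 & 0
\end{array}
\]
The gadget is reusable and $bbacaa$ takes every state to $3$, so it is
resettable. On states $3$ and $4$, the input $a$ is a toggle switch. A
transition of type $\tR$ requires an idle loop that uses $a$ and misses $X$ or
$Y$. Every loop that uses $Y$ must leave state $3$, and so it uses $X$. A loop
that uses $a$ but not $Y$ must alternate $a$ and $b$ on states $0$ and $1$.
For such an idle loop, (C1) holds. But every $\tR$ ends in state $3$, the new
input $c$ keeps the gadget there, and transitions of type $\tN$ then reach
only states $2$, $3$, and $4$. So (C3) fails, and the gadget is not universal.

\section{Two States}\label{sec:two}

In this section, we prove Theorem~\ref{thm:two}. Condition (i) turns out to
say exactly that the toggle switch can be built. Condition (ii) supplies the
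other hypotheses of Theorem~\ref{thm:general}(b).

\begin{lemma}\label{lem:toggle}
A 2-state gadget simulates the toggle switch if and only if some loop uses
more distinct outputs than distinct inputs.
\end{lemma}

\begin{proof}
Suppose that a system simulates the toggle switch. Call it until a
configuration recurs, and consider one period. Both exits are used, and every
visited copy makes a loop. The wiring maps the entrance and the used outputs
onto the two exits and the used inputs. So there are more used outputs than
used inputs, and the same is true in some copy.

Conversely, let $A$ be the set of inputs of such a loop. The loop visits both
states, since otherwise it has only one output per input. Form a multigraph
whose vertices are the outputs that inputs in $A$ can produce. Each $a\in A$
is an edge joining its outputs in the two states; it is a self-loop if they
coincide. There are more vertices than edges and no isolated vertices, so some
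component is a tree with at least one edge.

Suppose first that some $t\in A$ flips the state in both states. If $t$ has
two outputs, it is a toggle switch. Otherwise $t$ is a self-loop, so it shares
no output with an edge $a$ of a tree component. Theorem~\ref{thm:adhl} applies
to the gadget restricted to $t$ and $a$.

So assume that every input in $A$ keeps the state or sets it. Then $A$
contains an input $u$ that sets it up and an input $d$ that sets it down.
Write $c_u$ for the output of $u$ when it changes the state and $n_u$ for its
output when it does not, and define $c_d$ and $n_d$ likewise.

\smallskip\noindent
\emph{Case 1: some tree component contains an input that sets the state.} By
symmetry, take this input to be $u$. If $u$ and $d$ share no output,
Theorem~\ref{thm:adhl} applies to them. Otherwise they are two edges of a tree
with exactly one common vertex.

If $c_u\ne c_d$, then by symmetry we may assume that $n_u\ne c_d$. Wire the
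entrance to $u$ and wire $n_u$ to $d$. Calls then alternate between $c_u$ and
$c_d$.

If $c_u=c_d=c$, take two copies, with the second marked by primes. Start the
first up and the second down, and wire
\[
\text{entrance}\to u',\qquad c'\to u,\qquad n'_u\to d,\qquad n_d\to d' .
\]
Three calls use the inputs $u'u$, $u'd$, and $u'dd'u$. They end at $n_u$, $c$,
and $c$, and they restore both states. So we have a rotor with a list of the
form $(x,y,y)$, which we may start in any phase. Take one such rotor, and call
its input $\textit{back}$. Wire $x$ to a second with list
$(\text{exit 1},\text{exit 1},\textit{back})$, and wire $y$ to a third with
list $(\text{exit 2},\textit{back},\textit{back})$. In every nine arrivals at
the first rotor, the agent leaves on arrivals $1,2,4,6$, by exits $1,2,1,2$.
This is a toggle switch.

\smallskip\noindent
\emph{Case 2: every edge of every tree component keeps the state.} Let $r$ be
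such an edge. Its two outputs report the state, and they are not outputs of
$u$ or $d$.

If $c_u\ne c_d$, wire the entrance to $r$, its output for down to $u$, and its
output for up to $d$. Calls alternate between $c_u$ and $c_d$.

Suppose that $c_u=c_d=c$ and that $n_u$ or $n_d$ differs from $c$, say
$n_u\ne c$. Wire the entrance to $u$, wire $n_u$ to $d$, and wire $c$ to $r$.
Each call flips the state and then reports it.

Finally, suppose that $c_u=c_d=n_u=n_d=c$. The component of $c$ has two
self-loops, and hence more edges than vertices. So there is a second tree
component, with an edge $r'$. Wire the entrance and $r$ as in the case
$c_u\ne c_d$, and wire $c$ to $r'$. Again each call flips the state and then
reports it.
\end{proof}

\begin{lemma}\label{lem:forget}
If a 2-state gadget $G$ satisfies (ii), then $G$ together with the toggle
switch simulates a reusable forgetful gadget.
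\end{lemma}

\begin{proof}
Take the loop in (ii) as the idle loop $\iota$, based at $q$. It shows that
$G$ is reusable. Some old input $a$ has an old output in one state and a new
output $Y$ in the other. If some input sets the state, then $a$ followed by
that input shows that $G$ itself is forgetful.

Otherwise every input permutes the two states. Feed the input word of
$\iota^2$ to $G$, starting from the other state $\bar q$. This walk is always
in the opposite state from the idle loop, so it outputs $Y$ at every $a$. Let
$m\ge2$ be the total number of times it outputs $Y$. Let $\theta$ be the last
transition that does so, and let $p$ be the state in which $\theta$ ends. Let
$t$ be an input by which $\iota$ moves from $p$ to the other state.

Wire $Y$ to a rotor whose first $m-1$ entries are an exit named $Y$ and whose
last entry is $t$. Wire every other output to an exit of its own. Every call
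ends, because $m\ge2$. The result is a gadget $H$ whose states are pairs
consisting of a state of $G$ and a phase of the rotor. The transitions of
$\iota$ change the state of $G$ in both directions without changing the phase,
and a call that begins with $\theta$ advances the phase by one. So $H$ is
reusable.

Now feed the input word of $\iota^2$ to $H$. From $(q,0)$, it never exits at
$Y$ and it ends in $(q,0)$. From $(\bar q,0)$, it exits at $Y$ at least once.
At its last use of $Y$, the rotor returns to phase $0$ and $t$ flips the
state, after which the two walks coincide. So $H$ is forgetful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $G$ be universal. Then (i) holds by Lemma~\ref{lem:toggle}. By
Theorem~\ref{thm:general}(a), some idle loop at a state $q$ satisfies (C1). If
this loop never left $q$, then every transition from $q$ with an old input
would have type $\tN$ and return to $q$, and (C1) would fail. So the loop
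visits both states, and the transition of type $\tR$ gives (ii).

Conversely, assume (i) and (ii), and take the loop in (ii) as the idle loop.
Transitions of type $\tN$ join the two states in both directions, so some loop
at the base state has its type in $\tN^*\tR\tN^*$. This gives (C1)--(C4). By
Lemmas~\ref{lem:toggle} and~\ref{lem:forget}, $G$ simulates the toggle switch
and a reusable forgetful gadget $H$. Theorem~\ref{thm:general}(b), applied to
$\{G,H\}$, shows that $G$ is universal.
\end{proof}

Neither condition implies the other. Consider the gadget with two inputs that
remembers its last input and reports whether the current one is the same. It
satisfies (ii) but not (i), so it is universal with the toggle switch and not
without it. Next, give the toggle switch a second input that keeps the state
and reports it on the same two outputs. This gadget satisfies (i) but not
(ii). It meets every hypothesis of Theorem~\ref{thm:adhl} except
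output-disjointness, and it is not universal.

\section{Open Problems}

Theorem~\ref{thm:criterion} takes the toggle switch as given. Is it decidable
whether a resettable gadget simulates the toggle switch? A positive answer
would decide universality for resettable gadgets on their own. For reusable
gadgets, Theorem~\ref{thm:general} leaves one more question, namely whether
some reusable forgetful gadget can be simulated.

The gadgets in Theorem~\ref{thm:undecidable} lose information by sending
several inputs to one output, and the proof depends on this. We do not know
whether universality is decidable for output-disjoint gadgets with arbitrarily
many states.

Finally, universality implies PSPACE-completeness, but hardness can also be
proved by simulations that last only exponentially long, as in the treatment
of Trainyard in \cite{ADHL}. Our obstructions use recurrent configurations and
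do not apply to such simulations. Is it also undecidable whether zero-player
motion planning with a given gadget is PSPACE-complete, assuming that
$\mathrm{P}\ne\mathrm{PSPACE}$?

\end{document}
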